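\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Exact Dimension of Talbot Graphs on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

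\begin{abstract}
We compute the fractal dimension of the graph of the solution to the linear Schr\"odinger equation on $\Sp^d$, $d\ge2$, at almost every time and for every datum in $H^r$ with $r>\frac{d-1}2$. It equals $\max(d,d+1-\rho)$, where $\rho$ is the regularity of the datum measured by the $L^1$ norm of the square function of its spherical harmonic components. For smaller $r$ the solution can be unbounded at almost every time. As a consequence, we close the gap between the upper and lower dimension bounds of Erdo\u gan, Huynh and McConnell, and we find the optimal H\"older exponent and the optimal range of parameters in their theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the graphs of solutions to the linear Schr\"odinger equation on the sphere $\Sp^d$, $d\ge 2$:
\begin{equation}\label{eq:LS}
\begin{cases}
iu_t+\Delta u=0,\\
u(0,\cdot)=f\in L^2(\Sp^d).
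\end{cases}
\end{equation}
Throughout, dimension means upper Minkowski (box) dimension.

On the circle this subject is known as the Talbot effect, after an optical experiment of 1836 \cite{Ta}. Berry and Klein \cite{BeKl} found that a step function evolves into a step function at rational times and into a fractal at irrational times. For data of bounded variation, Oskolkov \cite{Os} proved continuity at irrational times. Rodnianski \cite{Ro} proved that the dimension is $\frac32$ at almost every time if, in addition, the datum is not in $H^{\frac12+}$. See \cite{ErSh} for later developments, and Taylor \cite{TaM} for rational times on the sphere.

The closest work to ours is that of Erdo\u gan, Huynh and McConnell \cite{EHM}, who assume that the Littlewood--Paley pieces of $f$ satisfy
\begin{equation}\label{eq:hyp}
\|f_N\|_{L^p}\les N^{-(\frac d2+s)}.
\end{equation}
Let $f$ be real, $1<p\le2$ and $s>\max(\frac dp-\frac{d+1}2,0)$. By \cite[Theorem 1.1]{EHM}, for almost all $t$ one has $u(t)\in C^{\gamma_0-}$ with $\gamma_0=\min(s,s+\frac{d+1}2-\frac dp,1)$. Hence the graphs of $\re u(t)$ and $\im u(t)$ have dimension at most $d+1-\gamma_0$. If $d=2$ and $f\notin H^{s+2-\frac2p+}$, the same theorem shows that one of the two graphs has dimension at least $\max(\frac34+\frac2p-s,2)$. Dewan \cite{De} recently extended the upper bound, with the same exponent, to $1\le p\le\infty$ and to compact symmetric spaces of rank one.

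In general the dimension is determined by neither the H\"older nor the Sobolev regularity. Let $\proj_n$ be the projection onto the spherical harmonics of degree $n$, and define
\begin{equation}\label{eq:rho}
\rho(f):=\sup\Big\{\alpha:\ \Big(\sum_{n\ge1}n^{2\alpha}|\proj_nf|^2\Big)^{1/2}\in L^1(\Sp^d)\Big\}.
\end{equation}
With $L^2$ in place of $L^1$ this would be the Sobolev exponent $r(f):=\sup\{\alpha:f\in H^\alpha\}$, so $\rho(f)\ge r(f)$. Our main result is the following formula.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $f\in H^r(\Sp^d)$ for some $r>\frac{d-1}2$. For almost all $t$, the solution $u(t)$ of \eqref{eq:LS} is in $C^{\min(r-\frac{d-1}2,1)-}$, and the graphs of $\re u(t)$ and $\im u(t)$ both have dimension exactly
\[
\max\big(d,\ d+1-\rho(f)\big).
\]
\end{theorem}

This applies to every datum covered by \cite[Theorem 1.1]{EHM}, and the condition $s>0$ is no longer needed.

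\begin{theorem}\label{thm:besov}
Let $1\le p\le2$ and $\gamma:=s+\frac{d+1}2-\frac dp>0$, and assume \eqref{eq:hyp}. For almost all $t$, $u(t)\in C^{\min(\gamma,1)-}$, and the graphs of $\re u(t)$ and $\im u(t)$ have the following dimension.
\begin{itemize}
\item[i)] If $d\ge3$, it is $d$.
\item[ii)] If $d=2$, it is $\max(2,3-\rho(f))$, which is at most $\max(2,1+\frac2p-s)$.
\item[iii)] If $d=2$, $p<2$ and $f\notin H^{s+2-\frac2p+}$, it is exactly $\max(2,1+\frac2p-s)$.
\end{itemize}
\end{theorem}

For example, let $d=2$, $p=\frac43$, $0<s<\frac14$ and $f\notin H^{s+\frac12+}$. The earlier bounds place the dimension in $[\frac94-s,3-s]$, and its true value is $\frac52-s$. Part i) shows that no nontrivial lower bound exists for $d\ge3$ in this range. For $p=2$ the H\"older exponent improves by half a derivative. Neither that exponent nor the range of $s$ can be improved further:

\begin{proposition}\label{prop:sharp}
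Let $1\le p\le2$, $s>\frac dp-d$ and $\gamma=s+\frac{d+1}2-\frac dp$. There is a real $f\in L^2(\Sp^d)$ satisfying \eqref{eq:hyp} such that $u(t)\notin B^\gamma_{\infty,\infty}$ for almost all $t$. In particular, for almost all $t$, $u(t)\notin C^\gamma$ if $0<\gamma\le1$, and $u(t)$ is unbounded if $\gamma\le0$.
\end{proposition}

Thus Theorem~\ref{thm:main} fails for $r<\frac{d-1}2$, and it fails in $B^{(d-1)/2}_{2,\infty}$. We do not treat the space $H^{(d-1)/2}$ itself. The H\"older bound in \cite[Theorem 1.6]{De} is stated without an $\eps$ loss when $p<\frac{2d}{d+1}$. Proposition~\ref{prop:sharp} shows that the loss is needed; this does not affect the dimension bound there.

The H\"older estimate follows quickly from the dispersive estimate of Burq, G\'erard and Tzvetkov \cite{BGT}, and the case $d\ge3$ follows from a localized form of it. The main work is on $\Sp^2$. We expand $f_N$ in Gaussian beams, which gives a measure on the space of great circles that the evolution conserves. We then decompose this measure according to one-dimensional Hausdorff content.

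For the lower bound we apply the $L^2$--$L^4$ interpolation argument of \cite{ErSh,EHM} after deleting the bands where the solution concentrates. The $L^4$ estimate we need is a variant of the Kakeya--Nikodym bounds of Blair and Sogge \cite{BlSo}; see \cite{MSXY} for bilinear versions. We prove it in the appendix.

For the upper bound, $L^1$ estimates are not enough, because the oscillation at scale $\delta$ can be caused by frequencies much larger than $1/\delta$. We control these frequencies by combining Wolff's device of relating tubes to balls \cite{Wo}, C\'ordoba's $L^2$ argument \cite{Co}, and Bourgain's $L^6$ estimate \cite{Bo} on each great circle. The use of the last estimate along geodesics is due to Huang and Sogge \cite{HuSo}.

We end the introduction with notation. The sphere and $\T=\mathbb R/2\pi\mathbb Z$ carry their invariant probability measures. We write $D(y,w)=\{x\in\Sp^d:|x-y|\le w\}$ and $\la x\ra=(1+|x|^2)^{1/2}$. The numbers $N\ge1$ and $\delta\le1$ are dyadic. We write $X\les Y$ for $X\le CY$, and $X\sim Y$ for $X\les Y\les X$. Finally, $C^{\gamma-}=\bigcap_{\alpha<\gamma}C^\alpha$ and $H^{r+}=\bigcup_{\alpha>r}H^\alpha$.

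\section{Kernels and Oscillations on the Sphere}\label{sec:prelim}

Let $\cH_n$ be the space of spherical harmonics of degree $n$, on which $-\Delta=\lambda_n:=n(n+d-1)$. The projection $\proj_n$ has kernel $Z_n(x\cdot y)$. We have $|Z_n|\le Z_n(1)=\dim\cH_n$, which is a polynomial in $n$ of degree $d-1$; see \cite{DaXu}. Constants play no role, so we assume $\proj_0f=0$.

Fix $\psi\in C_c^\infty((\frac12,2))$ with $\psi\ge0$ and $\sum_N\psi(n/N)=1$ for $n\ge1$. Put
\[
P_N=\sum_n\psi(n/N)\proj_n,\qquad f_N=P_Nf,\qquad u_N=P_Nu=\sum_ne^{-it\lambda_n}\proj_nf_N.
\]
The operators $P_N$ are uniformly bounded on every $L^p$, so \eqref{eq:hyp} for sharp cut-offs implies \eqref{eq:hyp} for ours. The space $B^\gamma_{p,\infty}$ is defined by $\|P_Ng\|_p\les N^{-\gamma}$, and $B^\gamma_{\infty,\infty}=C^\gamma$ for $0<\gamma<1$ \cite[Section 2]{EHM}. Set
\[
S_Nf(x):=\Big(\sum_n|\proj_nf_N(x)|^2\Big)^{1/2}=\|u_N(\cdot,x)\|_{L^2(\T)}.
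\]
Then $\rho(f)=\sup\{\alpha:\|S_Nf\|_1\les N^{-\alpha}\}$, and
\begin{equation}\label{eq:L1easy}
\int_\T\|u_N(t)\|_1\,dt\le\|S_Nf\|_1\le\|f_N\|_2.
\end{equation}

Let $\Lambda=(-\Delta+\frac{(d-1)^2}4)^{1/2}$, which acts on $\cH_n$ as $n+\frac{d-1}2$. The following kernel bound is standard.

\begin{lemma}\label{lem:kernel}
Let $\delta\ge1/N$. Let $m$ be even and supported in $[-CN,CN]$, with $|m^{(k)}|\les_k\delta^k$ for all $k\ge0$. Then the kernel of $m(\Lambda)$ is $O_k(N^d\la|x-y|/\delta\ra^{-k})$ for all $k$.
\end{lemma}

\begin{proof}
Put $\theta=|x-y|$. The bound is trivial if $\theta\le\delta$, so let $\theta>\delta$. Take an even Schwartz function $\chi$ such that $\widehat\chi$ equals $1$ near $0$ and is supported in $(-1,1)$, and let $\chi_\theta(\xi)=\theta\chi(\theta\xi)$. By finite propagation speed for $\cos(\tau\Lambda)$, the kernel of $(m*\chi_\theta)(\Lambda)$ vanishes at $(x,y)$. Moreover,
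\[
|(m-m*\chi_\theta)(\xi)|\les(\delta/\theta)^k\la\xi/N\ra^{-d-1}.
\]
This follows from Taylor's formula for $|\xi|\le2CN$, and from the decay of $\chi$ elsewhere. Now sum against $Z_n(1)$.
\end{proof}

Let $\widetilde P_N=\varphi(N^{-2}\Delta)$, where $\varphi\in C_c^\infty(\mathbb R)$ is real and equals $1$ on $[-2d-2,0]$. This operator fixes polynomials of degree at most $2N$. The lemma applies to $P_N$ and $\widetilde P_N$ with $\delta=1/N$, which gives the usual Bernstein inequalities. It also applies to $e^{it\Delta}\widetilde P_N$ when $|t|\le\delta/N$.

Let $\cB_\delta$ be the family of caps of radius $\delta$ centered at the points of a maximal $\frac\delta2$-separated set. These caps have bounded overlap, and every cap of radius $\frac\delta2$ lies in one of them. Define
\[
\Osc_\delta(v)=\delta^d\sum_{B\in\cB_\delta}\sup_{x,y\in B}|v(x)-v(y)|.
\]
If $g$ is a polynomial of degree at most $2N$, then
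\begin{equation}\label{eq:low}
\Osc_\delta(g)\les N\delta\|g\|_1\qquad\text{for }\delta\le1/N.
\end{equation}
To see this, let $X$ run over the fields $x_i\partial_j-x_j\partial_i$, which preserve degrees. The kernel bound for $\widetilde P_N$ gives $\Osc_\delta(g)\les\delta\sum_X\|Xg\|_1$. Bernstein's inequality on the orbits of $X$ gives $\|Xg\|_1\le2N\|g\|_1$.

Part ii) of the next lemma is the spherical form of the Deliu--Jawerth theorem \cite{DeJa,EHM}.

\begin{lemma}\label{lem:count}
Let $v:\Sp^d\to\mathbb R$ be continuous, and let $0<\alpha<1$. The graph of $v$ has dimension at least $d$. Moreover:
\begin{itemize}
\item[i)] if $\Osc_\delta(v)\les\delta^\alpha$, then the dimension is at most $d+1-\alpha$;
\item[ii)] if the dimension is less than $d+1-\alpha$, then $\|P_Nv\|_1\les N^{-\alpha}$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $B\in\cB_\delta$ is connected, so the graph over $B$ has $\delta$-covering number $\sim1+\delta^{-1}\osc_Bv$. Hence the whole graph has covering number $\sim\delta^{-d}+\delta^{-d-1}\Osc_\delta(v)$. This gives the first claim and i). In case ii) it gives $\Osc_\delta(v)\les\delta^\alpha$. Since $P_N1=0$, Lemma~\ref{lem:kernel} then yields
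\[
\|P_Nv\|_1\les\sum_{1/N\le\delta\le1}(N\delta)^{-2}\Osc_\delta(v)+N^{-2}\|v\|_\infty\les N^{-\alpha}.\qedhere
\]
\end{proof}

For frequencies above $1/\delta$ we use a localized Strichartz estimate.

\begin{lemma}\label{lem:strich}
Let $g$ be a polynomial of degree at most $2N$, and let $1/N\le\delta\le1$. For every $\eps>0$,
\[
\delta^d\sum_{B\in\cB_\delta}\int_\T\sup_B|e^{it\Delta}g|^2\,dt\les_\eps N^\eps(N\delta)^{d-1}\|g\|_2^2.
\]
In particular, $\|e^{it\Delta}g\|_{L^2_tL^\infty_x}\les_\eps N^{\frac{d-1}2+\eps}\|g\|_2$.
\end{lemma}

\begin{proof}
By \cite[Lemma 2.5]{BGT}, there is $c\in(0,1)$ such that $\|e^{it\Delta}\widetilde P_N^2\|_{L^1\to L^\infty}\les|t|^{-d/2}$ for $|t|\le c/N$. This norm is also $O(N^d)$. The $TT^*$ argument and Young's inequality give
\begin{equation}\label{eq:short}
\|e^{it\Delta}\widetilde P_Nv\|^2_{L^2([0,c/N];L^\infty)}\les N^{d-2}\log(2N)\,\|v\|_2^2.
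\end{equation}
Cover $\T$ by $O(N/\delta)$ intervals $J=[t_J,t_J+c\delta/N]$, and let $g_J=e^{it_J\Delta}g$. Let $B'$ be the cap concentric with $B$ of radius $2\delta N^\eps$. By Lemma~\ref{lem:kernel}, on $J\times B$ we have
\[
e^{it\Delta}g=e^{i(t-t_J)\Delta}\widetilde P_N(1_{B'}g_J)+O_k(N^{-k}\|g\|_2)
\]
for all $k$. Apply \eqref{eq:short} and sum over $B$ and $J$, using $\sum_B\|1_{B'}g_J\|_2^2\les N^{d\eps}\|g\|_2^2$. Then rename $\eps$. The last claim is the case $\delta=1$.
\end{proof}

\section{Gaussian Beams on $\Sp^2$}\label{sec:beams}

In this section $d=2$, $\eps>0$ is small, $N$ is large depending on $\eps$, and $f_N\ne0$. Put
\[
\beta=N^{-\frac12+\eps}.
\]
We write $X\lessapprox Y$ if $X\les_\eps N^{C\eps}Y$ with an absolute constant $C$. A quantity is \emph{negligible} if it is $O_{k,\eps}(N^{-k}\|f_N\|_2)$ for every $k$.

For $\omega\in\Sp^2$ choose measurably $R_\omega\in SO(3)$ with $R_\omega e_3=\omega$, and let
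\[
\Gamma_\omega(\phi)=R_\omega(\cos\phi,\sin\phi,0),\qquad\zeta_\omega(x)=(R_\omega^{-1}x)_1+i(R_\omega^{-1}x)_2.
\]
Then $|\zeta_\omega(x)|^2=1-(x\cdot\omega)^2$ and $\zeta_\omega(\Gamma_\omega(\phi))=e^{i\phi}$. The $L^2$ normalized Gaussian beam along $\Gamma_\omega$ is $Y_{n,\omega}=c_n\zeta_\omega^n\in\cH_n$, where $c_n\sim n^{1/4}$. By Schur's lemma,
\begin{equation}\label{eq:schur}
\proj_ng=(2n+1)\int_{\Sp^2}\la g,Y_{n,\omega}\ra Y_{n,\omega}\,d\omega.
\end{equation}
Let $F_n(\omega)=\sqrt{2n+1}\,\la f_N,Y_{n,\omega}\ra$, and define $\widetilde F_n$ in the same way from $\overline{f_N}$. Set
\[
\mu'(\omega)=\sum_n\big(|F_n(\omega)|^2+|\widetilde F_n(\omega)|^2\big),\qquad d\mu=\mu'(\omega)\,d\omega,
\]
so that $\mu(\Sp^2)=2\|f_N\|_2^2$. For measurable $E\subset\Sp^2$ define
\[
b_\omega(t,x)=\sum_n\sqrt{2n+1}\,e^{-it\lambda_n}F_n(\omega)Y_{n,\omega}(x),\qquad u^E=\int_Eb_\omega\,d\omega.
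\]
Each $u^E$ solves the Schr\"odinger equation. By \eqref{eq:schur}, $u^{\Sp^2}=u_N$ and $\|u^E(t)\|_2^2\le\mu(E)$. The function $b_\omega$ is negligible off the band $T_\omega=\{x:|x\cdot\omega|\le\beta\}$.

A \emph{family} is a finite, possibly empty, collection $\cD$ of caps $D(\omega_j,w_j)$ with $\beta\le w_j\le2$. We put
\[
h(\cD)=\sum_jw_j,\qquad Z(\cD)=\bigcup_j\{x:|x\cdot\omega_j|\le2w_j\}.
\]
Then $|Z(\cD)|\les h(\cD)$. If $\cD$ covers $E$, then $u^E$ is negligible off $Z(\cD)$.

We also need a reproducing kernel. Let $k_N(\zeta)=\sum_n\widetilde\psi(n/N)\zeta^n$, where $\widetilde\psi\in C_c^\infty((\frac14,4))$ equals $1$ on $[\frac12,2]$. Summation by parts gives $|k_N(\zeta)|\les_kN\la N|1-\zeta|\ra^{-k}$ for $|\zeta|\le1$. Since $1-\re(\zeta_\omega(x)e^{-i\phi})=\frac12|x-\Gamma_\omega(\phi)|^2$, we get
\begin{equation}\label{eq:kN}
|k_N(\zeta_\omega(x)e^{-i\phi})|\les_kN\la N|x-\Gamma_\omega(\phi)|^2\ra^{-k},\qquad\int_\T|k_N(\zeta_\omega(x)e^{-i\phi})|\,d\phi\les1.
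\end{equation}

\subsection{Decomposing the measure}
For $\kappa>0$ define
\[
K(\kappa)=\min_{\cD}\Big[\kappa^2h(\cD)+\mu\Big(\Sp^2\setminus\bigcup\cD\Big)\Big],\qquad A=A_N=\sup_{\kappa>0}\frac{K(\kappa)}\kappa.
\]
The minimum is attained. Indeed, the whole sphere is a cap of radius $2$, so only families of at most $2/\beta$ caps compete, and $\mu$ is absolutely continuous. Fix a minimizer $\cD_\kappa$, and let $G_\kappa$ be the set it leaves uncovered.

\begin{lemma}\label{lem:decomp}
The following hold.
\begin{itemize}
\item[i)] $\beta^{1/2}\|f_N\|_2\le A\le2\|f_N\|_2$.
\item[ii)] $h(\cD_\kappa)\le A/\kappa$ and $\mu(G_\kappa)\le A\kappa$. Also $\mu(G_\kappa\cap D(\omega,w))\le\kappa^2w$ for all $\omega$ and all $w\ge\beta$.
\item[iii)] There is $\kappa\ge A/32$ with $\mu(G_\kappa)\ge A\kappa/16$.
\item[iv)] $\Sp^2$ can be partitioned into $O(\log N)$ sets $E$, each covered by a family $\cD$ with $h(\cD)\mu(E)\le2A^2$.
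\end{itemize}
\end{lemma}

\begin{proof}
We have $K(\kappa)\le2\min(\kappa^2,\|f_N\|_2^2)$. If $\kappa^2\beta>2\|f_N\|_2^2$, then $\cD_\kappa$ is empty and $K(\kappa)=2\|f_N\|_2^2$. These two facts give i).

The first two bounds in ii) follow from $K(\kappa)\le A\kappa$. If the third failed, adding $D(\omega,w)$ to $\cD_\kappa$ would lower the minimum.

For iii), choose $\kappa_0$ with $K(\kappa_0)\ge A\kappa_0/2$, and let $\kappa=4\kappa_0$. Testing $K(\kappa_0)$ with $\cD_\kappa$ gives
\[
\mu(G_\kappa)\ge K(\kappa_0)-\kappa_0^2h(\cD_\kappa)\ge A\kappa_0/4=A\kappa/16.
\]
Since $\mu(G_\kappa)\le K(\kappa)\le2\kappa^2$, we also get $\kappa\ge A/32$.

For iv), let $E_k=G_{2^kA}\setminus\bigcup_{0\le i<k}G_{2^iA}$ for $k\ge0$. By i), $G_{2^kA}=\Sp^2$ for some $k\les\log N$. By ii), $\mu(E_k)\le2^kA^2$. The set $E_0$ is covered by one cap of radius $2$. For $k\ge1$, $E_k$ is covered by $\cD_{2^{k-1}A}$, and $h(\cD_{2^{k-1}A})\le2^{1-k}$.
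\end{proof}

\begin{lemma}\label{lem:L4}
For every $\kappa>0$, $\|u^{G_\kappa}\|_{L^4(\T\times\Sp^2)}^4\lessapprox A\kappa^3$.
\end{lemma}

\begin{proof}
It suffices to treat the part $E$ of $G_\kappa$ in one octant. Write $u^E=\sum_ne^{-it\lambda_n}g_n$ with $g_n\in\cH_n$. Since $4(\lambda_n+\lambda_m)+2=(2n+1)^2+(2m+1)^2$, the divisor bound shows that $\lambda_n+\lambda_m$ takes each value $O(N^\eps)$ times. By Parseval's identity in $t$ and Lemma~\ref{lem:bilinear} below,
\[
\|u^E\|_{L^4}^4\lessapprox\sum_{n,m}\|g_ng_m\|_2^2\les\iint_{E\times E}\frac{d\mu(\omega)\,d\mu(\omega')}{N^{-1/2}+|\omega-\omega'|}.
\]
By Lemma~\ref{lem:decomp} ii), the inner integral is $\les\kappa^2(N^{1/2}\beta+\log N)$, and $\mu(E)\le A\kappa$.
\end{proof}

\subsection{The $L^1$ norm at most times}
The next proposition needs no regularity of $f$.

\begin{proposition}\label{prop:L1}
We have $A\lessapprox\|S_Nf\|_1\lessapprox A$. Moreover, $A\lessapprox\|\re u_N(t)\|_1$ for all $t\in\T$ outside a set of measure $O(N^{-\eps/2})$.
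\end{proposition}

\begin{proof}
Use the partition in Lemma~\ref{lem:decomp} iv). By Cauchy--Schwarz on $Z(\cD)$, and up to negligible terms,
\[
\|S_Nf\|_1\le\sum_E\|u^E\|_{L^1_xL^2_t}\les\sum_Eh(\cD)^{1/2}\mu(E)^{1/2}\les A\log N.
\]
Negligible terms can be absorbed here and below, by Lemma~\ref{lem:decomp} i) and iii). In view of \eqref{eq:L1easy}, it remains only to prove the last assertion.

Take $\kappa$ from Lemma~\ref{lem:decomp} iii), and put $G=G_\kappa$ and $\kappa'=N^{4\eps}\kappa$. Write $\cD_{\kappa'}=\{D(\omega_j,w_j)\}$, and let
\[
Z=Z(\cD_{\kappa'}),\qquad Z^+=\bigcup_j\{x:|x\cdot\omega_j|\le3w_j\},\qquad v=\re u_N(t).
\]
We first show that for most $t$ the function $v$ has substantial mass outside $Z$. Define
\[
\cW g(\omega,\phi)=N^{3/4}\int_{\Sp^2}g(x)\,\overline{k_N(\zeta_\omega(x)e^{-i\phi})}\,dx=\sum_na_n\sqrt{2n+1}\,\la g,Y_{n,\omega}\ra e^{in\phi},
\]
where we take $\widetilde\psi$ real. The constants $a_n$ are bounded, and $a_n\sim1$ for $\frac N2\le n\le2N$. By \eqref{eq:schur}, $\cW$ is bounded from $L^2(\Sp^2)$ to $L^2(\Sp^2\times\T)$. If $\Gamma_\omega(\phi)\notin Z^+$, then $\Gamma_\omega(\phi)$ is at distance at least $\beta$ from $Z$, so $\cW(1_Zv)(\omega,\phi)$ is negligible by \eqref{eq:kN}. Therefore, up to a negligible error,
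\begin{equation}\label{eq:local}
\|v\|_{L^2(Z^c)}\gtrsim\Big(\int_G\int_{\{\phi:\,\Gamma_\omega(\phi)\notin Z^+\}}|\cW v|^2\,d\phi\,d\omega\Big)^{1/2}.
\end{equation}
We estimate the right side using
\begin{equation}\label{eq:Wv}
\cW v(\omega,\phi)=\frac12\sum_na_n\big(e^{-it\lambda_n}F_n(\omega)+e^{it\lambda_n}\widetilde F_n(\omega)\big)e^{in\phi}.
\end{equation}

For complex $z,z'$ we have $|z+e^{i\theta}z'|\ge\max(|z|,|z'|)\,|\sin(\theta+\arg z'-\arg z)|$. So for fixed $n$ and $\omega$, the bound
\[
|e^{-it\lambda_n}F_n+e^{it\lambda_n}\widetilde F_n|^2\ge N^{-2\eps}(|F_n|^2+|\widetilde F_n|^2)
\]
fails only on a set of times of measure $O(N^{-\eps})$. By Fubini's theorem and Markov's inequality, outside a set of times of measure $O(N^{-\eps})$ it holds for pairs $(n,\omega)$ carrying at least half of $\mu(G)$. For these times,
\begin{equation}\label{eq:total}
\int_G\int_\T|\cW v|^2\,d\phi\,d\omega\gtrsim N^{-2\eps}A\kappa.
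\end{equation}

On the other hand, \eqref{eq:Wv} gives $\int_\T|\cW v(\omega,\phi)|^2dt\les\mu'(\omega)$ for each $\phi$. The set of $\phi$ with $|\Gamma_\omega(\phi)\cdot\omega_j|\le3w_j$ has measure $\les w_j/(w_j+|\omega\times\omega_j|)$. By Lemma~\ref{lem:decomp} ii),
\begin{align*}
\int_\T\int_G\int_{\{\phi:\,\Gamma_\omega(\phi)\in Z^+\}}|\cW v|^2\,d\phi\,d\omega\,dt
&\les\sum_jw_j\int_G\frac{d\mu(\omega)}{w_j+|\omega\times\omega_j|}\\
&\les h(\cD_{\kappa'})\,\kappa^2\log N\le N^{-4\eps}A\kappa\log N.
\end{align*}
So the part of \eqref{eq:total} lying over $Z^+$ is at most $N^{-3\eps}A\kappa$, outside a set of times of measure $O(N^{-\eps}\log N)$. With \eqref{eq:local}, this gives
\[
\|v\|_{L^2(Z^c)}^2\gtrsim N^{-2\eps}A\kappa.
\]

Finally, $u_N-u^{G_{\kappa'}}$ is negligible on $Z^c$. By Lemma~\ref{lem:L4} and Markov's inequality, $\|v\|_{L^4(Z^c)}^4\lessapprox A\kappa^3$ outside a set of times of measure $N^{-\eps}$. For the remaining times, H\"older's inequality gives
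\[
\|v\|_1\ge\frac{\|v\|_{L^2(Z^c)}^3}{\|v\|_{L^4(Z^c)}^2}\gtrsim N^{-C\eps}\frac{(A\kappa)^{3/2}}{(A\kappa^3)^{1/2}}=N^{-C\eps}A.\qedhere
\]
\end{proof}

\subsection{Suprema over large caps}
For a function $U(t,x)$ put
\[
M_\delta(U)=\delta^2\sum_{B\in\cB_\delta}\int_\T\sup_{x\in B}|U(t,x)|\,dt.
\]
Lemma~\ref{lem:strich} gives $M_\delta(u^E)\lessapprox(N\delta)^{1/2}\mu(E)^{1/2}$. We need to gain a power of $h(\cD)$ when $\cD$ covers $E$. The difficulty comes from caps of $\cD$ that are smaller than $\delta$, since their bands may meet every member of $\cB_\delta$.

\begin{lemma}\label{lem:twoends}
Let $\beta\le\delta\le1$. Suppose that $E$ is covered by a family $\cD=\{D(\omega_j,w_j)\}$ with all $w_j\le\delta$, and let $h=h(\cD)$. Then
\[
M_\delta(u^E)\lessapprox N^{1/2}\delta\|f_N\|_2+(N\delta)^{1/2}\mu(E)^{1/2}\min\big(h^{1/6},\ h^{1/2}N^{1/6}\delta^{2/3}\big).
\]
\end{lemma}

\begin{proof}
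For $B\in\cB_\delta$ choose measurably $x_B(t)\in B$ with $|u^E(t,x_B(t))|\ge\frac12\sup_B|u^E(t)|$. Define a measure on $\Sp^2$ by
\[
\nu(X)=\delta^2\sum_B|\{t\in\T:x_B(t)\in X\}|.
\]
Then $\nu(D(y,\ell))\les\ell^2$ for $\ell\ge\delta$, and any band of width $O(\delta)$ about a great circle has $\nu$-measure $O(\delta)$. If $B$ has center $y_B$, let
\[
B^*=\{y:|y\times y_B|\le3\delta\},\qquad E_B=\{\omega\in E:\nu(T_\omega\cap B^*)>\tfrac12\nu(T_\omega)\}.
\]
On $B$ we split $u^E=u^{E_B}+u^{E\setminus E_B}$.

The sets $B^*$ have bounded overlap, so each $\omega$ lies in $O(1)$ of the sets $E_B$. By Cauchy--Schwarz and the last claim of Lemma~\ref{lem:strich},
\[
\delta^2\sum_B\int_\T|u^{E_B}(t,x_B(t))|\,dt\lessapprox\Big(\delta^2N\sum_B\mu(E_B)\Big)^{1/2}\les N^{1/2}\delta\|f_N\|_2.
\]

Up to a negligible term, the contribution of the functions $u^{E\setminus E_B}$ is at most
\[
I:=\int_E\delta^2\sum_{B:\,\omega\notin E_B}\int_\T1_{T_\omega}(x_B(t))\,|b_\omega(t,x_B(t))|\,dt\,d\omega.
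\]
We start with a bound for a single beam. We have
\[
b_\omega(t,x)=\int_\T k_N(\zeta_\omega(x)e^{-i\phi})\,b_\omega(t,\Gamma_\omega(\phi))\,d\phi.
\]
Since $\delta\ge N^{-1/2}$, \eqref{eq:kN} and H\"older's inequality give
\[
\sum_B|b_\omega(t,x_B(t))|^6\les N\int_\T|b_\omega(t,\Gamma_\omega(\phi))|^6\,d\phi.
\]
Bourgain's estimate \cite{Bo} states that $\|\sum_{|n|\le2N}z_ne^{i(n\phi-n^2t)}\|_{L^6(\T^2)}\les_\eps N^\eps\|z\|_{\ell^2}$. We apply it after the shift $\phi\mapsto\phi+t$. As $\sqrt{2n+1}\,c_n\sim N^{3/4}$, we obtain
\begin{equation}\label{eq:L6}
\delta^2\sum_B\int_\T|b_\omega(t,x_B(t))|^6\,dt\lessapprox\delta^2N^{11/2}\mu'(\omega)^3.
\end{equation}
For $\omega\in E$ let
\[
\sigma(\omega)=\delta^2\sum_{B:\,\omega\notin E_B}|\{t:x_B(t)\in T_\omega\}|\le\nu(T_\omega)\les\delta.
\]
By H\"older's inequality, \eqref{eq:L6} and Cauchy--Schwarz,
\begin{equation}\label{eq:I}
I\lessapprox\delta^{1/3}N^{11/12}\int_E\sigma^{5/6}(\mu')^{1/2}\,d\omega\le\Big(\delta^{2/3}N^{11/6}\mu(E)\int_E\sigma^{5/3}\,d\omega\Big)^{1/2}.
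\end{equation}

We now estimate two moments of $\sigma$. For fixed $x$, the set $\{\omega\in D(\omega_j,w_j):x\in T_\omega\}$ has measure $\les\beta w_j$, and it is empty unless $|x\cdot\omega_j|\le2\delta$. Hence
\begin{equation}\label{eq:first}
\int_E\sigma\,d\omega\le\int_E\nu(T_\omega)\,d\omega\les\beta\delta h.
\end{equation}
Next, let $x\in B$. For $\omega\in E\setminus E_B$ we have $\nu(T_\omega)\le2\nu(T_\omega\setminus B^*)$, and for $y\notin B^*$ we have $|x\times y|\ge2\delta$. Also $|\{\omega:x,y\in T_\omega\}|\les\beta^2/|x\times y|$. Therefore
\[
\int_{E\setminus E_B}1_{T_\omega}(x)\,\nu(T_\omega)\,d\omega\les\beta^2\int_{|x\times y|\ge2\delta}\frac{d\nu(y)}{|x\times y|}\les\beta^2.
\]
Put $x=x_B(t)$, integrate in $t$, multiply by $\delta^2$ and sum over $B$. This gives
\begin{equation}\label{eq:second}
\int_E\sigma^2\,d\omega\le\int_E\sigma(\omega)\nu(T_\omega)\,d\omega\les\beta^2.
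\end{equation}
We can interpolate between \eqref{eq:first} and \eqref{eq:second}, or combine \eqref{eq:first} with $\sigma\les\delta$. Thus
\[
\int_E\sigma^{5/3}\,d\omega\les\min\big((\beta\delta h)^{1/3}\beta^{4/3},\ \beta\delta^{5/3}h\big).
\]
Inserting this in \eqref{eq:I} gives $I^2\lessapprox\mu(E)\min(N\delta h^{1/3},N^{4/3}\delta^{7/3}h)$, as required.
\end{proof}

\begin{proposition}\label{prop:sup}
For $1/N\le\delta\le1$,
\[
M_\delta(u_N)\lessapprox(N\delta)^{1/2}A+N^{1/2}\delta\|f_N\|_2+1_{\{N>\delta^{-4}\}}(N\delta)^{1/2}A^{1/3}\|f_N\|_2^{2/3}.
\]
\end{proposition}

\begin{proof}
It suffices to bound $M_\delta(u^E)$ for $E$ and $\cD$ as in Lemma~\ref{lem:decomp} iv). Let $h=h(\cD)$. Let $E'$ be the part of $E$ covered by the caps of $\cD$ with radius greater than $\delta$, and let $E''=E\setminus E'$.

The function $u^{E'}$ is negligible on all but $O(h\delta^{-2})$ members of $\cB_\delta$. By Cauchy--Schwarz and Lemma~\ref{lem:strich}, it contributes $\lessapprox(N\delta)^{1/2}h^{1/2}\mu(E)^{1/2}\les(N\delta)^{1/2}A$.

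If $E''$ is nonempty, then $\delta\ge\beta$ and Lemma~\ref{lem:twoends} applies to it. For $N\le\delta^{-4}$ we use the second entry of the minimum, together with $N^{1/6}\delta^{2/3}\le1$. For $N>\delta^{-4}$ we use the first entry, together with $h^{1/6}\mu(E)^{1/2}\les A^{1/3}\|f_N\|_2^{2/3}$.
\end{proof}

\section{The Dimension of the Graph}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\|f_N\|_2\les N^{-r}$. By Lemma~\ref{lem:strich} and the Borel--Cantelli lemma, for almost all $t$ and every $\eps>0$,
\[
\|u_N(t)\|_\infty\les_{t,\eps}N^{\frac{d-1}2-r+\eps}.
\]
This proves the H\"older bound, and it shows that $\sum_Nu_N(t)$ converges uniformly. Since $\im u$ is the real part of the solution with datum $-if$, it suffices to study $\re u$.

By \eqref{eq:L1easy} and \eqref{eq:low},
\begin{equation}\label{eq:split}
\int_\T\Osc_\delta(u(t))\,dt\les\sum_{N\le1/\delta}N\delta\|S_Nf\|_1+\sum_{N>1/\delta}\delta^d\sum_{B\in\cB_\delta}\int_\T\sup_B|u_N(t)|\,dt.
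\end{equation}
If the left side is $O(\delta^\alpha)$, then for almost all $t$ we have $\Osc_\delta(u(t))\les_{t,\alpha'}\delta^{\alpha'}$ for every $\alpha'<\alpha$. By Lemma~\ref{lem:count} i), the dimension is then at most $d+1-\min(\alpha,1)$.

Suppose first that $d\ge3$, so that $\rho(f)\ge r>1$. By Lemma~\ref{lem:strich} with $\eps<r-\frac{d-1}2$, the right side of \eqref{eq:split} is
\[
\les\sum_{N\le1/\delta}\delta N^{1-r}+\sum_{N>1/\delta}(N\delta)^{\frac{d-1}2}N^{\eps-r}\les\delta.
\]
Hence the dimension is $d$, as claimed.

Now let $d=2$, and fix $\frac12<\alpha<\min(\rho(f),1)$. The first sum in \eqref{eq:split} is $O(\delta^\alpha)$. For small $\eps$, Proposition~\ref{prop:L1} gives $A_N\les N^{-\alpha}$. By Proposition~\ref{prop:sup}, for small $\delta$ the second sum is bounded by a constant times
\[
\sum_{N>1/\delta}N^{C\eps}\big(\delta^{1/2}N^{\frac12-\alpha}+\delta N^{\frac12-r}\big)+\delta^{1/2}\sum_{N>\delta^{-4}}N^{C\eps-\frac13(\alpha-\frac12)-\frac23(r-\frac12)}.
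\]
For $\eps$ small this is
\[
\les\delta^{\alpha-C\eps}+\delta+\delta^{\frac12+\frac43(\alpha-\frac12)}\les\delta^{\alpha-C\eps}.
\]
Letting $\eps\to0$ and $\alpha\to\min(\rho(f),1)$ along sequences proves the upper bound.

For the lower bound we may assume $\rho(f)<1$. By Proposition~\ref{prop:L1} and the Borel--Cantelli lemma, almost every $t$ has the following property: for every $\eps>0$,
\[
\|P_N\re u(t)\|_1\ge N^{-\eps}\|S_Nf\|_1\quad\text{for all large }N.
\]
Suppose that at such a time the dimension is less than $3-\alpha$, for some $\alpha\in(\rho(f),1)$. Then Lemma~\ref{lem:count} ii) gives $\|S_Nf\|_1\les N^{\eps-\alpha}$ for every $\eps>0$. This contradicts $\alpha>\rho(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:besov}]
Let $r=s+d-\frac dp=\gamma+\frac{d-1}2$. By Bernstein's inequality, $\|f_N\|_2\les N^{-r}$. So $f\in H^{r'}$ for all $r'<r$, and $\rho(f)\ge r$. Theorem~\ref{thm:main} now gives everything except iii).

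For iii), let $d=2$ and $\theta=\frac2p-1>0$, so that $r=s+1-\theta$. We must show that $\rho(f)\le r$. Take $E$ and $\cD$ as in Lemma~\ref{lem:decomp} iv). For $n\sim N$ we have $\int_{D(\omega_j,w_j)}|Y_{n,\omega}(x)|^2d\omega\les w_j$, uniformly in $x$. By Cauchy--Schwarz,
\[
\|u^E(0)\|_\infty\les Nh(\cD)^{1/2}\mu(E)^{1/2}\les NA_N.
\]
Also $\|u^E(0)\|_2\les\|f_N\|_2$. Interpolating, we find
\[
\|f_N\|_2^2=\sum_E\la u^E(0),f_N\ra\les(\log N)\,\|f_N\|_p\,(NA_N)^\theta\|f_N\|_2^{1-\theta}.
\]
Hence $\|f_N\|_2^{1+\theta}\les(\log N)N^{-r}A_N^\theta$. If $\rho(f)>r$, then Proposition~\ref{prop:L1} gives $A_N\les N^{-\alpha}$ for some $\alpha>r$. It follows that $f\in H^{r+}$, contrary to the hypothesis.
\end{proof}

\subsection{Zonal data and single beams}
The formula is easy to evaluate on the two classes of expansions considered in \cite{EHM}.

\begin{corollary}
Let $f\in L^2(\Sp^2)$. Then $r(f)\le\rho(f)\le r(f)+\frac14$. If $r(f)>\frac12$, then for almost all $t$ both graphs have dimension
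\begin{itemize}
\item[i)] $\max(2,3-r(f))$ if $f$ is zonal;
\item[ii)] $\max(2,\frac{11}4-r(f))$ if $f=\sum_na_nY_{n,e_3}$.
\end{itemize}
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{lem:decomp} i) and Proposition~\ref{prop:L1}. Normalized zonal harmonics have $L^1$ norm $\sim1$. So in case i), Minkowski's inequality gives
\[
\|S_Nf\|_1\ge\Big(\sum_n\|\proj_nf_N\|_1^2\Big)^{1/2}\sim\|f_N\|_2,
\]
and $\rho(f)=r(f)$. In case ii), $S_Nf(x)\les N^{1/4}e^{-Nx_3^2/4}\|f_N\|_2$, so $\rho(f)=r(f)+\frac14$. Now apply Theorem~\ref{thm:main}.
\end{proof}

Part i) shows that the lower bound of \cite[Theorem 1.2]{EHM} is the exact dimension, with no condition on the differences of the coefficients. Part ii) shows that Theorem~\ref{thm:besov} iii) does not extend to $p=2$ with $-\frac12<s<0$.

\subsection{Optimality}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $r=s+d-\frac dp>0$, and fix $x_0\in\Sp^d$. Take a real $\vartheta\in C_c^\infty((1,2))$ equal to $1$ on $[\frac54,\frac74]$, and put
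\[
f(x)=\sum_NN^{-r-\frac d2}\sum_n\vartheta(n/N)Z_n(x\cdot x_0).
\]
By Lemma~\ref{lem:kernel}, the $N$th block has $L^p$ norm $\les N^{-(\frac d2+s)}$ and $L^2$ norm $\les N^{-r}$. So $f\in L^2$, and \eqref{eq:hyp} holds for both smooth and sharp cut-offs.

Euler's function divided by $q$ has positive mean over odd $q$. Hence the theorem of Duffin and Schaeffer \cite{DuSc} gives, for almost all $t$, infinitely many coprime pairs $(a,q)$ with $q$ odd and
\[
t=\frac{2\pi a}q+\tau,\qquad|\tau|\le\frac{2\pi}{q^2\log q}.
\]
For each such pair choose $N\sim q\sqrt{\log q}$. Fix a nonzero $\chi\ge0$ in $C_c^\infty((\frac54,\frac74))$. Let $Q$ be the operator acting on $\cH_n$ by $\chi(n/N)e^{i\tau\lambda_n}N^{d-1}/Z_n(1)$. Since $|\tau|N^2\les1$, Lemma~\ref{lem:kernel} shows that these operators are uniformly bounded on $L^\infty$. So $u(t)\in B^\gamma_{\infty,\infty}$ would imply $|Qu(t)(x_0)|\les N^{-\gamma}$.

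However, by Poisson summation,
\begin{align*}
Qu(t)(x_0)&=N^{\frac d2-1-r}\sum_n\chi(n/N)e^{-2\pi ia\lambda_n/q}\\
&=N^{\frac d2-1-r}\,\frac Nq\sum_{k\in\mathbb Z}\widehat\chi\Big(\frac{2\pi kN}q\Big)\sum_{n\bmod q}e^{2\pi i(kn-a\lambda_n)/q}.
\end{align*}
Each inner sum is a Gauss sum of modulus $\sqrt q$. Since $N/q\to\infty$, the term $k=0$ dominates. Thus $|Qu(t)(x_0)|\sim N^{-\gamma}(N/q)^{1/2}$, which is not $O(N^{-\gamma})$.
\end{proof}

\section{Appendix: A Bilinear Estimate for Gaussian Beams}

Here we prove the estimate used in Lemma~\ref{lem:L4}. The proof uses angular momentum identities in place of oscillatory integrals.

\begin{lemma}\label{lem:bilinear}
Let $\frac N2\le n,m\le2N$, and let $F,F'\in L^2(\Sp^2)$ be supported in the same octant. Put
\[
g=\sqrt{2n+1}\int F(\omega)Y_{n,\omega}\,d\omega,\qquad g'=\sqrt{2m+1}\int F'(\omega)Y_{m,\omega}\,d\omega.
\]
Then
\[
\|gg'\|_2^2\les\iint\frac{|F(\omega)|^2|F'(\omega')|^2}{N^{-1/2}+|\omega-\omega'|}\,d\omega\,d\omega'.
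\]
\end{lemma}

\begin{proof}
Let $W(\omega,\omega')=(N^{-1/2}+|\omega-\omega'|)1_{\{\omega\cdot\omega'\ge0\}}$. By duality and Cauchy--Schwarz, it suffices to prove that
\[
\mathcal Q(v):=(2n+1)(2m+1)\iint W(\omega,\omega')\,|\la v,Y_{n,\omega}Y_{m,\omega'}\ra|^2\,d\omega\,d\omega'\les\|v\|_2^2.
\]
The form $\mathcal Q$ is rotation invariant, so by Schur's lemma we may take $v\in\cH_\ell$ with $\|v\|_2=1$.

Let $\mathcal M:\cH_n\otimes\cH_m\to L^2$ be pointwise multiplication, and let $\Phi=\mathcal M^*v$. The operator $\mathcal M\mathcal M^*$ has kernel $Z_n(x\cdot y)Z_m(x\cdot y)$. So, by the Funk--Hecke formula,
\[
c:=\|\Phi\|^2=(2n+1)(2m+1)\cdot\frac12\int_{-1}^1\mathsf P_n\mathsf P_m\mathsf P_\ell,
\]
where $\mathsf P_n$ is the Legendre polynomial. Put
\[
k=\tfrac12(n+m+\ell),\qquad k_1=k-n,\qquad k_2=k-m,\qquad k_3=k-\ell.
\]
By Adams' formula \cite{Ad}, $c=0$ unless $k_1,k_2,k_3$ are nonnegative integers, and in that case
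\[
\frac12\int_{-1}^1\mathsf P_n\mathsf P_m\mathsf P_\ell=\frac1{2k+1}\,\frac{\alpha_{k_1}\alpha_{k_2}\alpha_{k_3}}{\alpha_k},\qquad\alpha_j=4^{-j}\binom{2j}j\sim\la j\ra^{-1/2}.
\]
We may assume $c\ne0$. Then $k\sim N$, and
\begin{equation}\label{eq:c}
c\sim N^{3/2}\big(\la k_1\ra\la k_2\ra\la k_3\ra\big)^{-1/2}.
\end{equation}
By \eqref{eq:schur}, $c^{-1}(2n+1)(2m+1)|\la\Phi,Y_{n,\omega}\otimes Y_{m,\omega'}\ra|^2$ is a probability density on $\Sp^2\times\Sp^2$. If $\mathbb E$ denotes the corresponding expectation, then $\mathcal Q(v)=c\,\mathbb EW$.

Let $L=-ix\times\nabla$. On $\cH_n$ we have the classical identity (see \cite{Li})
\[
(2n+1)\int\omega\,\la\,\cdot\,,Y_{n,\omega}\ra Y_{n,\omega}\,d\omega=\frac L{n+1}.
\]
Indeed, the left side is a multiple of $L$ by equivariance, since the three-dimensional representation occurs exactly once in $\operatorname{End}\cH_n$. To find the multiple, take the dot product with $L$ and then the trace, using $(\omega\cdot L)Y_{n,\omega}=nY_{n,\omega}$ and $L\cdot L=\lambda_n$.

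Since $\mathcal M$ is equivariant, $\Phi$ is an eigenvector of $(L\otimes1+1\otimes L)^2$ with eigenvalue $\lambda_\ell$. Therefore
\[
\mathbb E(\omega\cdot\omega')=\frac{\lambda_\ell-\lambda_n-\lambda_m}{2(n+1)(m+1)}.
\]
Rearranging, we get
\begin{align*}
\mathbb E(1-\omega\cdot\omega')&=\frac{(2k_3+1)(k+1)}{(n+1)(m+1)}\les\frac{\la k_3\ra}N,\\
\mathbb E(1+\omega\cdot\omega')&=\frac{2k_1k_2+k+1}{(n+1)(m+1)}\les\frac{(\la k_1\ra\la k_2\ra)^{1/2}}N.
\end{align*}
Suppose that $k_3\le N/4$. Then $k_1=m-k_3\sim N$ and $k_2=n-k_3\sim N$, so \eqref{eq:c} gives $c\sim(N/\la k_3\ra)^{1/2}$. Since $|\omega-\omega'|^2=2(1-\omega\cdot\omega')$, the first bound and Cauchy--Schwarz give $\mathbb EW\les(\la k_3\ra/N)^{1/2}$.

Suppose instead that $k_3>N/4$. Then $c\sim N(\la k_1\ra\la k_2\ra)^{-1/2}$. Since $W\les1+\omega\cdot\omega'$, the second bound gives $\mathbb EW\les(\la k_1\ra\la k_2\ra)^{1/2}/N$.

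In both cases $\mathcal Q(v)\les1$.
\end{proof}

\end{document}
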